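\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\e}{\mathfrak e}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{A short proof of the classification of\\ prehomogeneous Clifford quartic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kogiso and Sato determined which Clifford quartic forms are relative invariants of prehomogeneous vector spaces. The remaining forms give local functional equations of non-prehomogeneous type. We give an elementary proof of their classification in all signatures and dimensions. One application of a Laplacian determines the Lie algebra of symmetries. A count of eigenvectors then replaces the classification theory of prehomogeneous vector spaces.
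\end{abstract}

\section*{Introduction}

Complex powers of the relative invariants of a regular prehomogeneous vector space satisfy functional equations under the Fourier transform. Faraut and Kor\'anyi \cite[Chapter XVI]{FK} found further polynomials with this property, and Sato \cite{Sa} showed that the property is inherited under pullback by non-degenerate dual quadratic mappings.

Kogiso and Sato \cite{KS} applied this to a quadratic form of signature $(p,q)$. Put $n=p+q$, and let $\varepsilon_i=1$ for $i\le p$ and $\varepsilon_i=-1$ for $i>p$. Take real symmetric matrices $S_1,\dots,S_n$ of size $m$ with
\begin{equation}\label{rel}
S_i^2=1,\qquad S_iS_j=-\varepsilon_i\varepsilon_jS_jS_i\quad(i\ne j).
\end{equation}
They define a representation $\rho$ of the tensor product $C_p\otimes C_q$ of two positive definite Clifford algebras. Its \emph{Clifford quartic form} is
\[
\tilde P(w)=\sum_{i=1}^n\varepsilon_i({}^twS_iw)^2 .
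\]
If $\tilde P\neq0$, Sato's theorem supplies a local functional equation for it (Remark~\ref{fe}). The main task in \cite{KS} is to decide when $\tilde P$ is a relative invariant of a prehomogeneous vector space. The solution there has three parts: an induction on block matrices which controls the symmetries of $\tilde P$ (\S5), a case-by-case computation of the Lie algebra preserving every $S_i$ (\S6), and a comparison with the classifications of irreducible, simple and $2$-simple prehomogeneous vector spaces (\S4).

We need none of these. Assuming only the structure of real Clifford algebras and Witt's extension theorem, we prove the following.
\begin{itemize}
\item The Lie algebra of symmetries of $\tilde P$ is the evident one if $m>4n-8$, and in general it has one further explicit summand (Theorem~\ref{sym}). This contains \cite[Theorem 3.1]{KS}.
\item The complete classification \cite[Theorem 4.2]{KS} holds, including the list of real prehomogeneous vector spaces which occur (Theorem~\ref{main}).
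\end{itemize}

After \cite{KS}, the closest earlier work is that of Ferus, Karcher and M\"unzner \cite{FKM}. A complex substitution turns $\tilde P$ into essentially their isoparametric quartic, and our manifold $M$ is their focal manifold $M_+$, whose homogeneity they examine in \cite[\S\S5--6]{FKM}. From \cite[5.2]{FKM} we borrow the use of an eigenspace of a fourfold product, and the bound (\ref{b4}) already appears there. Complementary Clifford systems also go back to that paper (compare \cite[Theorem 2.9]{KS}). Outside small dimensions, the \emph{orthogonal} symmetries of their quartic are known from \cite[4.6]{FKM} and \cite[\S3.2]{DV}; we need all linear symmetries. Commuting products indexed by a binary code are a standard tool for Clifford modules (see \cite{Do}). The computation in \S4 is a variant of the contraction of the Fierz identity which singles out the dimensions $3,4,6,10$ in supersymmetric Yang--Mills theory.

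In \S1 we collect elementary properties of $\rho$. The symmetries are determined in \S2 by means of a lemma which is proved in \S4. The classification occupies \S3.

\subsection*{Notation}
We put $W=\R^m$ and $A[w]={}^twAw$ for any square matrix $A$. For $v\in\R^n$ and $w\in W$ we write
\[
P(v)=\sum\varepsilon_iv_i^2,\quad v'=(\varepsilon_iv_i)_i,\quad S(v)=\sum v_iS_i,\quad Q(w)=(S_i[w])_i,
\]
so that $\tilde P=P\circ Q$. Exchanging $p$ and $q$ only changes the sign of $\tilde P$. We assume $p\geq1$, and list only the signatures with $p\ge q$. For even $n$ we call $\rho$ \emph{pure} if $S_1\cdots S_n$ is scalar, and \emph{mixed} otherwise. This product generates the centre of the even part of $C_p\otimes C_q$, so these are the notions ``pure over $\C$'' and ``mixed over $\C$'' of \cite{KS}.

\section{Representations of Clifford algebras and quadratic mappings}

We use the following standard facts (see \cite[Chapter I, \S\S4--5]{LM}). An irreducible $C_p$-module has dimension $d_p$, and its commutant has dimension $c_p$, where $d_{p+8}=16d_p$, $c_{p+8}=c_p$ and
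\[
\begin{array}{|c|cccccccccccc|}\hline
p&0&1&2&3&4&5&6&7&8&9&10&11\\\hline
d_p&1&1&2&4&8&8&16&16&16&16&32&64\\
c_p&1&1&1&2&4&4&4&2&1&1&1&2\\\hline
\end{array}
\]
Hence the irreducible representations of $C_p\otimes C_q$ have dimension
\begin{equation}\label{dim}
d_pd_q/\min(c_p,c_q).
\end{equation}
They are distinguished by the signs of those among $S_1\cdots S_p$, $S_{p+1}\cdots S_n$, $S_1\cdots S_n$ which are central involutions. In particular they arise from one another by changing the signs of some $S_i$, which does not affect $\tilde P$.

A product of distinct $S_i$, with $a$ indices $\le p$ and $b$ indices $>p$, is orthogonal and has square
\begin{equation}\label{sq}
(-1)^{a(a-1)/2+b(b-1)/2}.
\end{equation}
It is symmetric or skew according to this sign. The relations (\ref{rel}) are equivalent to
\begin{equation}\label{dual}
S(v)S(v')=P(v)1 .
\end{equation}
The next computation is essentially that of \cite[Theorem 4.4]{KS}.

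\begin{lem}\label{grad}
The mapping $\varphi=\frac14\operatorname{grad}\tilde P$ satisfies $\varphi(\varphi(w))=\tilde P(w)^2w$.
\end{lem}
\begin{proof}
Put $v=Q(w)$, so that $\varphi(w)=S(v')w$. By (\ref{rel}), $S(v')S_i+\varepsilon_iS_iS(v)=2\varepsilon_iv_i$. Hence
$S(v')S_iS(v')=2\varepsilon_iv_iS(v')-\varepsilon_iP(v)S_i$.
Evaluating at $w$ gives $Q(\varphi(w))=P(v)v'$. Therefore $\varphi(\varphi(w))=P(v)S(v)S(v')w=P(v)^2w$.
\end{proof}

A \emph{Clifford system} is a family of anticommuting real symmetric involutions.

\begin{lem}\label{wick}
Put $r=n-1$. There is a Clifford system $A_1,\dots,A_r$ on $W$ such that $\tilde P$ is equivalent under $GL_m(\C)$ to
\[
f(w)=|w|^4-\sum_{i=1}^rA_i[w]^2 .
\]
In particular $d_r$ divides $m$. For even $n$, $\rho$ is pure if and only if $A_1\cdots A_r$ is scalar.
\end{lem}
\begin{proof}
Put $A_{j-1}=S_j$ for $2\le j\le p$ and $A_{j-1}=S_1S_j$ for $j>p$. This is a Clifford system. Let $D$ be $1$ on the $(+1)$-eigenspace of $S_1$ and $\sqrt{-1}$ on the $(-1)$-eigenspace. Then ${}^tD=D$ and $DS_1D=1$. Moreover $DS_jD$ equals $\sqrt{-1}A_{j-1}$ for $2\le j\le p$ and $A_{j-1}$ for $j>p$. Thus $\tilde P(Dw)=f(w)$. For the last assertion, multiply the identities $DS_jD=D^{-1}S_1S_jD$ over $j\ge2$.
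\end{proof}

Note that $f$ is itself the Clifford quartic form of $1,A_1,\dots,A_r$, in signature $(1,r)$.

\section{The Lie algebra of symmetries}

The derivative of $\tilde P$ along the vector field $Xw$ is $4F_X$, where
\[
F_X(w)=(\varphi(w),Xw)=\sum_i\varepsilon_iS_i[w]\,(S_iX)[w].
\]
So the linear group preserving $\tilde P$ has Lie algebra $\g=\{X\mid F_X=0\}$. Put
\[
\kk=\operatorname{span}\{S_iS_j\mid i<j\},\qquad \h=\{X\mid \text{every $S_iX$ is skew}\}.
\]
For $Y=S_iS_j$, the matrix ${}^tYS_l+S_lY$ is $2S_j$ if $l=i$, is $-2\varepsilon_i\varepsilon_jS_i$ if $l=j$, and is $0$ otherwise. Thus $\kk$ acts on $Q(w)$ as $\mathfrak{so}(p,q)$, while $\h$ acts trivially. Both lie in $\g$. They commute, because $S_iXS_i=-{}^tX$ for all $i$ when $X\in\h$.

The maps $X\mapsto{}^tX$ and $X\mapsto S_iXS_i$ are commuting involutions, orthogonal for the inner product $\tr({}^tXY)$. We call a joint eigenvector $X$ an \emph{eigenmatrix}. Each $S_iX$ is then symmetric or skew, and we put
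\[
I(X)=\{i\mid S_iX\text{ is symmetric}\}.
\]
Let $\e$ be the span of the traceless eigenmatrices $X\in\kk^\perp$ with $4|I(X)|=m+8$.

\begin{thm}\label{sym}
If $\tilde P\ne0$, then $\g=\kk\oplus\h\oplus\e$ as a vector space. In particular, $\g=\kk\oplus\h\cong\mathfrak{so}(p,q)\oplus\h$ if $m>4n-8$.
\end{thm}

Since $d_{n-1}$ divides $m$, the pairs $(n,m)$ with $m\le4n-8$ are exactly the exceptions with $n\ge3$ in \cite[Theorem 3.1]{KS}. The theorem rests on the following lemma, proved in \S4.

\begin{lem}\label{key}
Let $(p,q)\ne(1,1)$, and let $X\in\kk^\perp$ be an eigenmatrix with $I(X)\ne\emptyset$. Then $F_X=0$ if and only if
\begin{equation}\label{keyeq}
(m+8-4|I(X)|)\,X+(\tr X)\,1=0 .
\end{equation}
In particular, $\tilde P=0$ if and only if $m=2n-4$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{sym}]
Suppose $(p,q)\ne(1,1)$. Since $\tilde P(S_iw)=\tilde P(w)$, the space $\g$ is stable under conjugation by $S_i$. It is stable under transposition, since Lemma~\ref{grad} gives $F_X(\varphi(w))=\tilde P(w)^2F_{{}^tX}(w)$. As $\kk$ is stable too, $\g\cap\kk^\perp$ is spanned by eigenmatrices $X$. If $I(X)=\emptyset$, then $X\in\h$. Otherwise (\ref{keyeq}) holds. But $X$ is not scalar, because $\tilde P\ne0$, so both coefficients vanish and $X\in\e$. Conversely $\e\subset\g$ by Lemma~\ref{key}. The sum is direct, because $\h$ is orthogonal to every $Y$ for which some $S_iY$ is symmetric.

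If $(p,q)=(1,1)$, diagonalize $S_1,S_2$ simultaneously. The forms $S_1[w]\pm S_2[w]$ are non-zero and involve disjoint sets of variables, so $S_1[w]$ and $S_2[w]$ are coprime. Thus $F_X=0$ gives $(S_1X)[w]=cS_2[w]$ and $(S_2X)[w]=cS_1[w]$ for a constant $c$, that is, $X-cS_1S_2\in\h$.
\end{proof}

\begin{rem}\label{fe}
The action of $\R1+\kk$ shows that $Q$ is a submersion wherever $\tilde P\ne0$, also at complex points. This and (\ref{dual}) are the hypotheses on $Q$ in \cite[Theorem 4]{Sa}. For $\tilde P\neq0$, that theorem gives a functional equation $s\leftrightarrow-s-m/4$ with gamma matrix
\[
2^{4s+m/2}\sum_k e^{\pi\sqrt{-1}\sigma_k/4}\,\Gamma_{ik}(s)\,\Gamma_{kj}\Bigl(s+\frac{m-2n}4\Bigr).
\]
Here $(\Gamma_{ij})$ is the classical gamma matrix of $P$, and $\sigma_k$ is the number of positive minus the number of negative eigenvalues of $S(v)$ on the $k$-th component of $\{P\ne0\}$. This is how \cite[Theorem 2.14]{KS} is obtained. We leave that step unchanged and do not use it below.
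\end{rem}

\section{Classification of the prehomogeneous cases}

Assume $\tilde P\neq0$. We call $\tilde P$ \emph{prehomogeneous} if it is a relative invariant of some prehomogeneous vector space, and we call $w\in W$ \emph{generic} if $\R w+\g w=W$. A group preserving $\tilde P$ up to scalars has its Lie algebra inside $\C1+\g_\C$, and $W$ is Zariski dense in $W_\C$. Hence $\tilde P$ is prehomogeneous if and only if a generic point exists. The property depends only on the $GL_m(\C)$-class of $\tilde P$.

\begin{thm}[Kogiso--Sato]\label{main}
$(1)$ A non-zero Clifford quartic form fails to be prehomogeneous exactly in the following cases:
\[
\begin{array}{ll}
n=5,\ m>8;&n=6,\ m>16,\ \rho\text{ mixed};\\
n=7,8,9,\ m>16;\qquad&n=10,\ m>32;\\
n=10,\ m=32,\ \rho\text{ mixed};\qquad&n=11,\ m>32;\\
n\ge12.
\end{array}
\]
$(2)$ In the other cases it is a relative invariant of the prehomogeneous vector space given in Table~1, Table~2, $(\ref{ten})$ or $(\ref{eleven})$ below.
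\end{thm}

\subsection{A necessary condition}

In \S\S3.1--3.2 we replace $\tilde P$ by the form $f$ of Lemma~\ref{wick}. Then $\kk$ is spanned by the symmetric matrices $A_i$ and the skew matrices $A_iA_j$ $(i<j)$, and $\h$ consists of the skew matrices commuting with all $A_i$. Put
\[
M=\{w\mid |w|=1,\ A_1[w]=\dots=A_r[w]=0\}=\{w\mid |w|=f(w)=1\}.
\]
This is a compact submanifold of $W$. Its normal space at $w$ has the orthonormal basis $w,A_1w,\dots,A_rw$. The following fact is well known.

\begin{lem}\label{bundle}
Let $r\ge2$. Then $M$ is non-empty if $m\ge2r$, and connected if $m\ge2r+2$.
\end{lem}
\begin{proof}
Write $w=u+v$ with $A_1u=u$ and $A_1v=-v$. The two eigenspaces are exchanged by $A_2$, so they have dimension $m/2$. Now $w\in M$ means that $|u|^2=|v|^2=1/2$ and that $v$ is orthogonal to the mutually orthogonal vectors $A_2u,\dots,A_ru$. So $M$ is an $S^{m/2-r}$-bundle over $S^{m/2-1}$.
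\end{proof}

\begin{lem}\label{test}
Let $r\ge3$ and $m>4r-4$. If $f$ is prehomogeneous, then for \emph{every} $w\in M$ the space $W$ is spanned by
\begin{equation}\label{span}
w,\qquad A_iw,\qquad A_iA_jw,\qquad \h w .
\end{equation}
\end{lem}
\begin{proof}
By Theorem~\ref{sym}, $\g=\kk\oplus\h$, so we must show that every point of $M$ is generic. The vectors $A_iw$ are orthogonal of length $|w|$, so $f\ge0$ by Bessel's inequality. Generic points are dense, so there is one with $f(w)>0$. Then $Q(w)$ lies in the open forward light cone. Using scalars and $\exp\kk$ we move $Q(w)$ to $(1,0,\dots,0)$. Thus $M$ contains a generic point.

The compact group $K$ of orthogonal symmetries of $f$ acts on $M$, and $\g=\operatorname{Lie}K\oplus\operatorname{span}\{A_i\}$. Since $w$ and the $A_iw$ span the normal space, a point $w\in M$ is generic if and only if $Kw$ is open in $M$. Such an orbit is also closed. By Lemma~\ref{bundle} it is all of $M$.
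\end{proof}

\subsection{The non-prehomogeneous cases}

Set aside the case $n=10$, $m=32$. Since $d_r$ divides $m$, the other cases listed in Theorem~\ref{main}(1) satisfy
\begin{equation}\label{low}
\begin{array}{|c|c|c|c|c|c|}\hline
r&4&5&6,7,8&9&\ge10\\\hline
m\ge&16&24&32&48&16(r-7)\\\hline
\end{array}
\end{equation}
Thus $m>4r-4$. We suppose that $f$ is prehomogeneous and apply Lemma~\ref{test} at a suitable point.

\subsubsection*{The case $4\le r\le6$}
The symmetric involution $B=A_1A_2A_3A_4$ anticommutes with $A_1,\dots,A_4$ and commutes with the other $A_j$. Its $(+1)$-eigenspace $E$ has dimension $m/2$. On $E$, the forms $A_1[w],\dots,A_4[w]$ vanish, and the remaining $A_j$ form a Clifford system.

There is a point $w\in E\cap M$. This is clear for $r=4$, and follows from Lemma~\ref{bundle} on $E$ for $r=6$. For $r=5$, the two eigenspaces of $BA_5$ are non-zero submodules because $\rho$ is mixed. Each meets $E$ non-trivially, so $A_5$ is indefinite on $E$.

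Every vector in (\ref{span}) lies in $E$ or in $E^\perp$. Those in $E^\perp$ are $A_aw$ and $A_aA_jw$ with $a\le4<j$. Hence $m/2\le4+4(r-4)$, that is,
\begin{equation}\label{b4}
m\le8(r-3).
\end{equation}
This contradicts (\ref{low}).

\subsubsection*{The case $r\ge7$}
Identify the indices $1,\dots,7$ with the non-zero vectors of $\mathbb F_2^3$. For a non-zero linear form $\lambda$ on $\mathbb F_2^3$, let $B_\lambda$ be the product of the four $A_a$ with $\lambda(a)=1$. These symmetric involutions commute with one another and with the $A_j$ for $j>7$, and
\[
B_\lambda A_a=(-1)^{\lambda(a)}A_aB_\lambda,\qquad B_\lambda B_\mu=\pm B_{\lambda+\mu}\quad(\lambda\ne\mu).
\]
So there are at most eight joint eigenspaces. If $E\ne0$ is one of them, they are exactly $E,A_1E,\dots,A_7E$, each of dimension $m/8$. On $E$, the forms $A_1[w],\dots,A_7[w]$ vanish, and the remaining $A_j$ form a Clifford system.

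Again there is a point $w\in E\cap M$. This is clear for $r=7$. For $r=8$, the product $A_1\cdots A_7$ preserves $E$ and anticommutes with $A_8$, so $A_8$ is indefinite on $E$. For $r\ge9$, Lemma~\ref{bundle} applies on $E$, since $m/8\ge2(r-7)$.

Every vector in (\ref{span}) lies in a joint eigenspace. For a fixed $a\le7$, those in $A_aE$ are
\[
A_aw,\qquad A_aA_jw\quad(j>7),\qquad A_bA_cw\quad(b+c=a).
\]
The vectors of the last kind agree up to sign, because the product of two such pairs $A_bA_c$ is some $\pm B_\lambda$. Hence $m/8\le1+(r-7)+1$, that is,
\[
m\le8(r-5).
\]
This contradicts (\ref{low}).

\subsubsection*{The case $r=9$, $m=32$, $\rho$ mixed}
Here $W=U\oplus U$ and $A_i=\operatorname{diag}(a_i,-a_i)$, the two summands being inequivalent and absolutely irreducible. The matrices spanning $\e$ have $|I(X)|=10=n$, so they commute with all $A_i$. Hence $\h+\e\subset\R Z$, where $Z=\operatorname{diag}(1,-1)$. Put $A_{10}(u,v)=(v,u)$. Then $A_{10}X$ is skew for $X=A_i,\ A_iA_j,\ Z$, so $\g$ annihilates $A_{10}[w]$. If a generic point existed, $f/A_{10}[w]^2$ would be constant. But Lemma~\ref{bundle}, applied to $A_1,\dots,A_{10}$, gives a point with $f=1$ and $A_{10}[w]=0$.

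\subsection{The prehomogeneous cases}

Since $d_{n-1}$ divides $m$ and $m\ne2n-4$, only the following four cases remain. By (\ref{sq}), a pure representation with $n=6$ or $10$ has $p$ and $q$ odd.

\subsubsection*{The case $n\le4$, or $n=6$ and $\rho$ pure}
These representations have the classical models of Table~1. Vectors are rows, $w^*={}^t\bar w$, the matrices $T,T'$ are diagonal with entries $\pm1$, and $J$ is the standard alternating matrix. In the seventh row $\K=\R,\C,\HH$, and $U_T$ is $SO(T),SU(T),Sp(T)$ respectively.

\begin{center}\small
$\def\arraystretch{1.25}
\begin{array}{|c|c|c|c|c|}\hline
(p,q)&W&S(a)w&\tilde P\text{ up to a factor}&\text{group}\\\hline
(1,0)&\R^k&awT&(wT\,{}^tw)^2&GL_1(\R)\times SO(T)\\
(1,1)&\R^k\oplus\R^l&(a_1uT,a_2vT')&(uT\,{}^tu)(vT'\,{}^tv)&GL_1(\R)^2\times SO(T)\times SO(T')\\
(2,0)&\C^k&a\bar w,\ a\in\C&|w\,{}^tw|^2&GL_1(\C)\times SO(k,\C)\\
(3,0)&\HH^k&awi,\ \bar a=-a&|wiw^*|^2&GL_1(\HH)\times SO^*(2k)\\
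(4,0)&\HH^k\oplus\HH^k&(av,\bar au)&|uv^*|^2&GL_1(\HH)^2\times GL_k(\HH)\\
(2,2)&M_{2,k}(\R)^2&(av,{}^tau)&\det(u\,{}^tv)&GL_2(\R)^2\times SL_k(\R)\\
\substack{(2,1),\,(3,1),\\(5,1)}&M_{2,k}(\K)&awT,\ a^*=a&\det(wTw^*)&GL_2(\K)\times U_T\\
(3,3)&M_{4,2k}(\R)&awJ,\ {}^ta=-a&\operatorname{Pf}(wJ\,{}^tw)&GL_4(\R)\times Sp(k,\R)\\\hline
\end{array}$

\smallskip Table 1
\end{center}

The first two rows come from diagonalizing the $S_i$. In the other rows $S(a)$ is symmetric and satisfies (\ref{dual}), with $P(a)=|a|^2$, $\det a$ or $\operatorname{Pf}a$. Here $a'=a$ in the definite cases, and in the last three rows $a'$ is the cofactor matrix, $(\tr a)1-a$ and the Hodge dual respectively. For $k=1$ the dimension is (\ref{dim}), so the model is irreducible. By \S1 it is the only irreducible representation, apart from its negative in the seventh row. (For $n=6$ we first fix the sign of $S_1\cdots S_6$ by changing that of $S_1$.) Taking direct sums, we see that the table covers every $\rho$.

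In each row, $Q(w)$ is identified with the Gram matrix occurring in $\tilde P$. The left factors of the group have open orbits on invertible Gram matrices. By Witt's theorem, two tuples of vectors with the same invertible Gram matrix differ by an isometry. For the pairs $(u,v)$ in rows $(4,0)$ and $(2,2)$, they differ by a change of basis. Up to scalars and connected components, these transformations form the right factor of the group. So there is an open orbit.

\subsubsection*{The case $(n,m)=(5,8),(7,16),(8,16),(9,16)$, or $(6,16)$ with $\rho$ mixed}
By (\ref{dim}), the signature is one of those in Table~2. By (\ref{dim}) and Lemma~\ref{key}, the quartic form vanishes for the irreducible representations with
\[
(p,q,m)=(5,1,8),\ (3,3,8),\ (9,1,16),\ (5,5,16).
\]
Up to signs, $\rho$ is obtained from one of these four by deleting some of the matrices. For irreducible $\rho$ this follows from the equality of dimensions. The reducible cases are $(3,3)$ and $(5,1)$. There the restriction is mixed, because the product of the six remaining matrices anticommutes with a deleted one. For $(3,3)$ there is only one mixed representation of dimension $16$. For $(5,1)$, exactly one of $S_6$ and $S_1\cdots S_5$ is scalar, and this determines $\rho$ up to signs. We restrict from $(9,1)$ or $(5,5)$ accordingly.

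Consequently $-\tilde P$ is the Clifford quartic form of the deleted matrices. There are at most four of them, so Table~1 applies and gives Table~2. To read off the signatures of $T$ and $T'$, note that the last matrix of the ambient representation $(5,1,8)$ or $(9,1,16)$ is $\pm1$, while all other ambient $S_i$ and all $S_iS_j$ $(i\ne j)$ are traceless.

\begin{center}\small
$\def\arraystretch{1.15}
\begin{array}{|c|c|c|}\hline
(p,q)&\text{deleted signature}&\text{group}\\\hline
(5,0)&(0,1)&GL_1(\R)\times SO(8)\\
(4,1),\ (3,2)&(1,0),\ (0,1)&GL_1(\R)\times SO(4,4)\\\hline
(6,0)&(3,1)&GL_2(\C)\times SU(4)\\
(4,2)&(1,3)&GL_2(\C)\times SU(2,2)\\
(5,1)&(4,0)\text{ or }(0,4)&GL_1(\HH)^2\times GL_2(\HH)\\
(3,3)&(2,2)&GL_2(\R)^2\times SL_4(\R)\\\hline
(7,0)&(2,1)&GL_2(\R)\times SO(8)\\
(4,3)&(1,2)&GL_2(\R)\times SO(4,4)\\
(6,1),\ (5,2)&(3,0),\ (0,3)&GL_1(\HH)\times SO^*(8)\\\hline
(8,0)&(1,1)&GL_1(\R)^2\times SO(8)^2\\
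(4,4)&(1,1)&GL_1(\R)^2\times SO(4,4)^2\\
(7,1),\ (5,3)&(2,0),\ (0,2)&GL_1(\C)\times SO(8,\C)\\\hline
(9,0)&(0,1)&GL_1(\R)\times SO(16)\\
(8,1),\ (5,4)&(1,0),\ (0,1)&GL_1(\R)\times SO(8,8)\\\hline
\end{array}$

\smallskip Table 2
\end{center}

\subsubsection*{The case $n=10$, $m=32$, $\rho$ pure}
Pass to $f$, and take $E$ and $w\in E\cap M$ as in the case $r\ge7$ of \S3.2. This is possible because $\dim E=4=2(r-7)$. The vectors $w,A_8w,A_9w,A_8A_9w$ are an orthonormal basis of $E$. Together with their images under $A_1,\dots,A_7$ they form a basis of $W$. Since $A_1\cdots A_9=\pm1$, we have
\[
A_aA_8A_9w=\pm A_bA_cB_\lambda w=\pm A_bA_cw,
\]
where $b+c=a$ and $\lambda(b)=\lambda(c)=0$. So the whole basis lies in $\R w+\kk w$, and $w$ is generic.

To name the group, return to $\tilde P$. The commutant $\mathcal A$ of the $S_iS_j$ has complexification $M_2(\C)$. It is $M_2(\R)$ for $(9,1)$ and $(5,5)$, where $\rho$ is reducible. It is $\HH$ for $(7,3)$, where the even Clifford algebra is $M_8(\HH)\oplus M_8(\HH)$. Now $\mathcal A$ is spanned by the eigenmatrices for which $S_iXS_i$ is independent of $i$, that is, $|I(X)|\in\{0,10\}$. It is orthogonal to $\kk$, since $S_iS_j$ anticommutes with $S_iS_l$. So $\h\oplus\e$ is the traceless part of $\mathcal A$, and we obtain
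\begin{equation}\label{ten}
GL_2(\R)\times Spin(9,1),\qquad GL_1(\HH)\times Spin(7,3),\qquad GL_2(\R)\times Spin(5,5),
\end{equation}
acting by the standard representation tensored with a half-spin representation.

\subsubsection*{The case $n=11$, $m=32$}
Pass to $f$. Let $w$ be a joint eigenvector of the five commuting symmetric involutions
\[
A_1A_2A_{2t-1}A_{2t}\quad(2\le t\le5),\qquad A_1A_3A_5A_7A_9 .
\]
Record changes of the five eigenvalues in $\mathbb F_2^4\times\mathbb F_2$. Then $A_{2t-1}$ produces $(x_t,0)$ and $A_{2t}$ produces $(x_t,1)$, where $x_2,\dots,x_5$ is the standard basis of $\mathbb F_2^4$ and $x_1$ is its sum. The $x_t$ and the $x_t+x_u$ $(t\ne u)$ exhaust the non-zero vectors of $\mathbb F_2^4$, and $A_1A_2$ produces $(0,1)$. So all $32$ patterns of eigenvalues occur among $w,A_iw,A_iA_jw$. These vectors therefore span $W$, and $w$ is generic.

Return to $\tilde P$. By (\ref{dim}), the signature is $(10,1)$, $(9,2)$ or $(6,5)$. The $2^{10}$ products $S_L=\prod_{i\in L}S_i$ with $|L|$ even lie in distinct joint eigenspaces, so they form a basis of $M_{32}(\R)$. By (\ref{sq}), $I(S_L)$ is $L$ if $|L|\equiv2\pmod4$, and is the complement of $L$ otherwise. Thus $\h=0$, and $\e$ is spanned by the eleven products of length ten. These anticommute, and their pairwise products span $\kk$. If $a$ of them have square $+1$, then $\g$ is therefore $\mathfrak{so}(a,12-a)$ in a half-spin representation. By (\ref{sq}), $a=10,2,6$ respectively. We obtain
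\begin{equation}\label{eleven}
GL_1(\R)\times Spin(10,2)\ \text{ for }(10,1),(9,2),\qquad GL_1(\R)\times Spin(6,6)\ \text{ for }(6,5).
\end{equation}
This completes the proof of Theorem~\ref{main}.\qed

\begin{rem}
(1) In Table~1 the $S_iS_j$ generate the left multiplications, so $\h$ consists of infinitesimal isometries acting on the right. By Theorem~\ref{sym}, the listed group induces all of $\R1+\g$ when $m>4n-8$. The same then holds throughout Table~2, as it does in (\ref{ten}) and (\ref{eleven}).

(2) These are the spaces of \cite[Table 1]{KS}. In the mixed cases $(5,1)$ and $(3,3)$, that table keeps only one of the two scalar factors. The smaller group still has an open orbit, because $SL_2(\HH)$, respectively $SL_4(\R)$, is already transitive on the pairs $(u,v)$ with a given invertible Gram matrix.
\end{rem}

\section{Proof of Lemma \ref{key}}

First, $\tr(S_iS_j)=0$ for $i\ne j$. Indeed, since $(p,q)\ne(1,1)$, either $S_i$ and $S_j$ anticommute, or $S_iS_j$ anticommutes with a third $S_l$.

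Put $I=I(X)$, so that $F_X=\sum_{i\in I}\varepsilon_iS_i[w](S_iX)[w]$. For $j\in I$, consider the Laplacian $\Delta_j=S_j[\partial/\partial w]$. For symmetric matrices $B,C$, the product rule gives
\[
\Delta_j(B[w]C[w])=2\tr(S_jB)\,C[w]+2\tr(S_jC)\,B[w]+8(BS_jC)[w].
\]
We apply this with $B=S_i$ and $C=S_iX$. We have
\[
\tr(S_jS_i)=m\delta_{ij},\qquad \tr(S_jS_iX)=\delta_{ij}\tr X,\qquad
\sum_{i\in I}\varepsilon_iS_iS_jS_i=\varepsilon_j(2-|I|)S_j,
\]
the second because $X\in\kk^\perp$ and the third by (\ref{rel}). Therefore
\[
\Delta_jF_X=2\varepsilon_j(S_jY)[w],\qquad Y=(m+8-4|I|)X+(\tr X)1 .
\]
Since $S_jY$ is symmetric, $F_X=0$ implies $Y=0$. Conversely, if $Y=0$, then
\[
F_X(\partial)F_X=\sum_{j\in I}\varepsilon_j(S_jX)[\partial]\,\Delta_jF_X=0 .
\]
For a real form $F=\sum b_\alpha w^\alpha$ we have $F(\partial)F=\sum\alpha!\,b_\alpha^2$. Hence $F_X=0$.

Finally, take $X=1$. Then $F_X=\tilde P$ and $Y=(2m+8-4n)1$, which gives the last assertion.\qed

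\end{document}
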